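\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Problem}

\newcommand{\trsp}[1]{#1^\intercal}
\newcommand{\id}{\mathrm{Id}}

\title{Determinants of sparse $0/1$-matrices via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn and Rautenbach showed that an $n\times n$ $0/1$-matrix $A$ with at most $2n$ ones satisfies $|\det A|\leq 6^{n/6}$. We derive this theorem, with Shitov's better bound $3^{n/4}$, in a few lines and without induction from a single application of Hadamard's inequality. By a separate argument we also obtain the sharp bounds $2^{n/3}$ for $2n$ ones and $24^{n/7}$ for $3n$ ones.
\end{abstract}

\section{Introduction}

A matrix of zeros and ones needs many ones in order to have a large determinant. The first interesting case of this principle is the following.

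\begin{question}\label{mainq}
How large is $|\det A|$ allowed to be if $A\in\{0,1\}^{n\times n}$ has, on average, no more than two ones per row?
\end{question}

The classical tool is \emph{Hadamard's inequality}~\cite{ha}: a real square matrix $B$ with rows $B_i$ satisfies
\begin{equation}\label{had}
|\det B|\leq\prod_i\|B_i\|_2 .
\end{equation}
In Problem~\ref{mainq} it gives $2^{n/2}$, and Ryser's refinement~\cite{ry} gains only a constant factor. The first exponential improvement is the main theorem of~\cite{br}.

\begin{theorem}[Bruhn and Rautenbach~\cite{br}]\label{brthm}
Every $A\in\{0,1\}^{n\times n}$ with at most $2n$ ones satisfies $|\det A|\leq 6^{n/6}$.
\end{theorem}

The simplest earlier proof that we know of is Shitov's induction, which establishes more:

\begin{theorem}[Shitov~\cite{sh}]\label{shthm}
Every $A\in\{0,1\}^{n\times n}$ with at most $n+k$ ones satisfies $|\det A|\leq 3^{k/4}$.
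\end{theorem}

Our main contribution is a direct proof of both theorems: we subtract some columns from others, rescale the differences, and apply~\eqref{had}. We compare this with earlier arguments in the next section. The entire proof is in Section~\ref{proofsec}, and it uses nothing but~\eqref{had}.

\medskip
Neither bound is sharp. Block diagonal matrices built from the incidence matrix of the triangle have $2n$ ones and determinant $\pm 2^{n/3}$, while those built from the Fano plane have $3n$ ones and determinant $\pm 24^{n/7}$. Bruhn and Rautenbach conjectured both to be extremal. Araujo, Balogh and Wang~\cite{abw} confirmed the first conjecture by a long case analysis, which improves $3^{k/4}$ to $2^{k/3}$. As a supplement, we give a short proof of an inequality that contains both conjectures.

\begin{theorem}\label{sharpthm}
Let $a=2^{1/3}$ and $b=24^{1/7}/a$. Every $A\in\{0,1\}^{n\times n}$ with $t$ ones satisfies
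\[
|\det A|\leq a^nb^{t-2n}.
\]
In particular, $|\det A|\leq 2^{n/3}$ if $t\leq 2n$, and $|\det A|\leq 24^{n/7}$ if $t\leq 3n$.
\end{theorem}

The bound for $3n$ ones appears to be new. Theorem~\ref{sharpthm} is proved in Sections~\ref{gramsec} and~\ref{sharpsec}, which are not needed for Theorems~\ref{brthm} and~\ref{shthm}.

\section{Discussion}

Why does Hadamard's inequality not prove Theorem~\ref{shthm} at once? With $c=3^{1/4}$, it would suffice for a row with $r$ ones to have length at most $c^{r-1}$. This is true for every $r$ except $r=2$.

The idea of singling out the rows with two ones, and of estimating the others by their lengths, is due to Bruhn and Rautenbach. They view these rows as the edges of a graph, compute the Gram determinants of trees and unicyclic graphs, solve an extremal problem over all graphs, and finish with an optimisation in two variables. Scheinerman~\cite{sc} uses the Gram determinants of pairs of overlapping rows. His method extends to denser matrices, but for $2n$ ones it gives the weaker bound $12^{n/8}$.

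The parameter $k$ and the constant $c$ are Shitov's. For his method we rely on the account in~\cite{abw}, where it is developed further. One expands the determinant and bounds the minors by induction. The minor of an entry whose row and column contain $r$ and $s$ ones is then at most $c^{k+2-r-s}$. As $2c^{-2}>1$, a single expansion does not always close the induction, and one has to distinguish cases according to the neighbouring rows and columns.

Our proof needs no induction, no Gram determinants and no information about column sums. It rests on one observation: \emph{disjoint} rows with two ones can be eliminated without making any other row longer. Each eliminated row leaves its allowance $c$ unspent, and we use it to shrink a column. If the set of eliminated rows is maximal, this shortens all remaining rows with two ones at the same time.

\section{Proof of Theorems~\ref{brthm} and~\ref{shthm}}\label{proofsec}

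Put $c=3^{1/4}$. Then
\begin{equation}\label{num}
1+c^{-2}\leq c^2\qquad\text{and}\qquad r\leq c^{2(r-1)}\quad\text{for all integers $r\geq 0$ with $r\neq 2$.}
\end{equation}
Indeed, the first inequality says $\sqrt3+1\leq 3$. The second is trivial for $r=0$, is an equality for $r=1$ and $r=3$, and persists beyond $r=3$ because $4/3<c^2$.

\begin{proof}[Proof of Theorem~\ref{shthm}]
Let $r_i$ be the number of ones in row $i$. Among the rows with exactly two ones, choose a maximal set with pairwise disjoint supports, and let $m$ be its size. After permuting rows and columns, we have
\[
A=\begin{pmatrix}\id_m&\id_m&0\\ X&Y&Z\end{pmatrix},
\]
where some blocks may be empty. Subtracting the first block of columns from the second gives
\[
\det A=\det\begin{pmatrix}Y-X&Z\end{pmatrix}=c^m\det B,
\qquad\text{where }B=\begin{pmatrix}\frac1c(Y-X)&Z\end{pmatrix}.
\]

For $i>m$, let $B_i$ be the row of $B$ that comes from row $i$ of $A$. It has at most $r_i$ non-zero entries, which are $\pm1/c$ in the first block and $1$ in $Z$. Hence $\|B_i\|_2^2\leq r_i$. If $r_i=2$ then, by maximality, at most one of these entries lies in $Z$, and so $\|B_i\|_2^2\leq 1+c^{-2}$. By~\eqref{num}, we therefore have $\|B_i\|_2\leq c^{r_i-1}$ for all $i>m$, and Hadamard's inequality yields
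\[
|\det A|\leq c^m\prod_{i>m}c^{r_i-1}=\prod_{i=1}^nc^{r_i-1}\leq c^k.\qedhere
\]
\end{proof}

Theorem~\ref{brthm} follows with $k=n$, since $3^{n/4}=27^{n/12}\leq 36^{n/12}=6^{n/6}$.

\section{Normalised Gramians}\label{gramsec}

We now turn to the sharp bounds, and first prove a lemma that covers most matrices. Let $G$ be the bipartite graph whose vertices are the rows and the columns of $A$ and whose edges are its $t$ ones. We write $d_z$ for the degree of a vertex $z$, and we note that $1.24<b<a$.

\begin{lemma}\label{speclem}
If $G$ has minimum degree at least $2$ and no two vertices of degree $2$ are adjacent, then $|\det A|\leq a^nb^{t-2n}$.
\end{lemma}

We estimate a determinant from two traces and an upper bound on the eigenvalues. This is a known technique; see Bai and Golub~\cite{bg}. Van Dam, Haemers and Koolen~\cite{dhk} used such data to show that incidence graphs of projective planes maximise the energy per vertex among regular graphs. To cope with unequal degrees, we normalise the matrix first.

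\begin{proof}
We may assume that $A$ is non-singular. Define $N$ by $N_{uv}=3A_{uv}/\sqrt{d_ud_v}$. Give each edge $e=uv$ the weight $w_e=N_{uv}^2=9/(d_ud_v)$, and let $W_z$ be the total weight of the edges at the vertex $z$. By the Cauchy--Schwarz inequality, $(Nx)_u^2\leq 9\sum_{v}A_{uv}x_v^2/d_v$ for every vector $x$, and summing over $u$ gives $\|Nx\|_2^2\leq 9\|x\|_2^2$. Thus the eigenvalues $\lambda_1,\ldots,\lambda_n$ of $N\trsp N$ lie in $(0,9]$.

We have $\sum_i\lambda_i=\sum_ew_e$ and $\sum_i\lambda_i^2=\sum_{u,u',v,v'}N_{uv}N_{u'v}N_{u'v'}N_{uv'}$. All terms of the last sum are non-negative. Keeping those with $u=u'$ or $v=v'$, and using $W_z^2\geq 6W_z-9$ for each of the $2n$ vertices, we obtain
\[
\sum_i\lambda_i^2\geq\sum_zW_z^2-\sum_ew_e^2\geq 12\sum_ew_e-18n-\sum_ew_e^2,
\]
that is,
\begin{equation}\label{moment}
\sum_i(\lambda_i-2)(9-\lambda_i)\leq\sum_ew_e(w_e-1).
\end{equation}

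Let $\kappa=\frac17\ln\frac92=0.21486\ldots$ and $\gamma=\frac17(\frac12-\kappa)=0.04073\ldots$. The quadratic
\[
Q(\lambda)=\ln 2+\kappa(\lambda-2)+\gamma(\lambda-2)(9-\lambda)
\]
agrees with $\ln\lambda$ at $2$ and at $9$, and has the same derivative at $2$. By the remainder formula for Hermite interpolation, $Q(\lambda)-\ln\lambda=(\lambda-2)^2(9-\lambda)/(3\xi^3)$ for some $\xi=\xi(\lambda)>0$, so $\ln\lambda\leq Q(\lambda)$ on $(0,9]$. Together with~\eqref{moment}, this shows
\begin{equation}\label{logsum}
\sum_i\ln\lambda_i\leq n(\ln 2-2\kappa)+\sum_eh(w_e),\qquad\text{where }h(w)=\kappa w+\gamma w(w-1).
\end{equation}
Note that $h$ is increasing for $w\geq 0$.

Next, we distribute $h(w_e)$ between the ends of $e$. Put $s(2)=\frac14$, and $s(d)=9\kappa/(2d^2)$ for $d\geq 3$. We claim that $h(w_e)\leq s(d)+s(d')$ whenever the ends of $e$ have degrees $d\leq d'$. By the hypothesis of the lemma, there are three possibilities.
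\begin{itemize}
\item If $d\geq 3$, then $w_e\leq 1$, so $h(w_e)\leq 9\kappa/(dd')\leq s(d)+s(d')$.
\item If $d=2$ and $d'=3$, then $h(w_e)=h(3/2)<0.353<s(2)+s(3)$.
\item If $d=2$ and $d'\geq 4$, then $h(w_e)\leq h(9/8)<0.248<s(2)$.
\end{itemize}
Since $(\det A)^2=\prod_i\lambda_i\cdot\prod_z(d_z/3)$, it now follows from~\eqref{logsum} that
\[
2\ln|\det A|\leq\sum_zF(d_z),\qquad\text{where }F(d)=\ln\frac d3+\frac{\ln 2}{2}-\kappa+d\,s(d).
\]
Here $F(2)<0.227<\ln a$ and $F(3)=\frac12(\ln 2+\kappa)=\frac17\ln 24=\ln a+\ln b$. Moreover, for $d\geq 3$,
\[
F(d+1)-F(d)=\ln\Big(1+\frac1d\Big)-\frac{9\kappa}{2d(d+1)}<0.21<\ln b,
\]
as the difference is $0.207\ldots$ for $d=3$, is $0.174\ldots$ for $d=4$, and is below $\ln\frac65$ for $d\geq5$. Hence $F(d)\leq\ln a+(d-2)\ln b$ for all $d\geq 2$. Summing over the $2n$ vertices, whose degrees add up to $2t$, proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{sharpthm}}\label{sharpsec}

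It remains to remove vertices of degree $1$ and adjacent vertices of degree $2$. The reductions that do this are of the kind used by Araujo, Balogh and Wang~\cite{abw}, who in turn build on~\cite{sh}.

\begin{proof}[Proof of Theorem~\ref{sharpthm}]
We use induction on $n+t$, where the empty matrix has determinant $1$. Put $\beta=a^nb^{t-2n}$. For a set $S$ of $j\geq 1$ rows and $j$ columns, let $D(S)$ be the absolute value of the minor obtained by deleting $S$. If at least $\ell$ edges of $G$ meet $S$, then induction and $1<b<a$ give
\begin{equation}\label{minor}
D(S)\leq a^{-j}b^{2j-\ell}\beta\leq b^{j-\ell}\beta.
\end{equation}

We may assume that $A$ is non-singular, so that $G$ has a perfect matching. Both $|\det A|$ and $\beta$ are then multiplicative over the components of $G$, and we may assume $G$ to be connected. If some vertex has degree $1$, we expand along it and apply~\eqref{minor} with $j=\ell=1$. If $G$ is a cycle, then it has two perfect matchings, and $n\geq 3$ by non-singularity, whence $|\det A|\leq 2\leq a^n=\beta$.

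By Lemma~\ref{speclem}, we may now assume that two vertices of degree $2$ are adjacent. As $G$ is connected, has minimum degree $2$ and is not a cycle, it contains a path $puvq$ with $d_u=d_v=2$ and $d_p\geq 3$. Transposing if necessary, let $u$ and $q$ be rows. If $pq$ is an edge, then subtracting row $u$ from row $q$ produces a $0/1$-matrix with the same determinant and fewer ones, and we are done by induction.

So let $p$ and $q$ be non-adjacent. We expand along row $u$, and in the second minor also along column $v$:
\[
|\det A|\leq D(\{u,v\})+D(\{p,u,v,q\}).
\]
Three edges meet $\{u,v\}$, and $d_p+d_q+1\geq d_q+4$ edges meet $\{p,u,v,q\}$. If $d_q\geq 3$, then~\eqref{minor} yields $|\det A|\leq(b^{-2}+b^{-5})\beta$. If $d_q=2$, let $y\neq v$ be the other neighbour of $q$. Then $D(\{u,v\})=D(\{u,v,q,y\})$, and $3+d_y\geq 5$ edges meet $\{u,v,q,y\}$, so that~\eqref{minor} yields $|\det A|\leq(b^{-3}+b^{-4})\beta$. Finally, $b>1.24$ implies
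\[
b^{-3}+b^{-4}<b^{-2}+b^{-5}<0.651+0.342<1,
\]
and thus $|\det A|\leq\beta$ in both cases.
\end{proof}

\end{document}
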